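\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\renewcommand{\P}{{\mathbb P}}
\newcommand{\bl}{\boldsymbol{\lambda}}
\newcommand{\T}{{\mathsf T}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\LG}{LG}
\DeclareMathOperator{\Wr}{Wr}

\title[Range and scope of the congruence modulo four]
{The range and scope of the congruence\\ modulo four in real Schubert calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hein, Sottile, and Zelenko found a congruence modulo four for the number of real points in
a fiber of the Wronski map on $m$-planes in $2m$-space. We show that on every Grassmannian
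the numbers of real points in regular fibers form an arithmetic progression, with
difference four in their case and two otherwise. For even $m\geq4$ the numbers in their
case are exactly the multiples of four from zero to the degree. We also find the residue
modulo four for the symmetric Schubert problems not treated before, except for one
arrangement of the osculation points, where the residue can vary. Finally, we show that
the congruence can fail for a singular fiber counted with multiplicity.
\end{abstract}

\maketitle

\section*{Introduction}

A congruence rules out some numbers of real solutions to a geometric problem, but it does
not say which of the others occur. We study this question for the Wronski map. Write
$\C_d[t]$ for the space of polynomials of degree at most $d$. Sending a subspace with basis
$f_1,\dotsc,f_m$ to $\det(f_j^{(i-1)})$ defines a finite map
\[
  \Wr\colon \Gr(m,\C_{m+p-1}[t])\longrightarrow \P(\C_{mp}[t]),
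\]
whose degree $N_{m,p}$ is the number of standard Young tableaux on the $m\times p$
rectangle~\cite{EH}. Let $R_{m,p}$ be the set of numbers of real points in its fibers over
real regular values.

Mukhin, Tarasov, and Varchenko~\cite{MTV} proved that the fiber over a polynomial with
only real roots is entirely real. For other real polynomials there are lower bounds, due to
Eremenko and Gabrielov~\cite{EG1} and to Mukhin and Tarasov~\cite{MT}; Levinson and
Purbhoo~\cite{LP} gave the latter a topological meaning. When $m$ and $p$ are even,
$0\in R_{m,p}$~\cite{EG2}. The main theorem of Hein, Sottile, and Zelenko~\cite{HSZ} shows
that for $m\geq3$ every element of $R_{m,m}$ is congruent to $N_{m,m}$ modulo four. Our
main result says that, between the extreme values, this congruence and parity are the only
restrictions.

\begin{theorem}\label{T:main}
Let $m,p\geq2$. Put $q=4$ if $m=p\geq3$, and $q=2$ otherwise. Then
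\[
  R_{m,p}=\{r_{m,p},\ r_{m,p}+q,\ r_{m,p}+2q,\ \dotsc,\ N_{m,p}\},
\]
where $r_{m,p}=\min R_{m,p}$. If $m$ and $p$ are even, then
$R_{m,p}=\{0,q,2q,\dotsc,N_{m,p}\}$.
\end{theorem}

For instance, $R_{4,4}$ consists of all multiples of four from $0$ to $24024$. We do not
determine $r_{m,p}$ when $m$ or $p$ is odd.

Theorem~\ref{T:main} comes from a statement about Schubert cells in which the number of
real roots is also prescribed. A partition $\lambda$ of $n$ indexes an $n$-dimensional
cell $C_\lambda$. The Wronski map restricts to a map $\Wr_\lambda$ from $C_\lambda$ to the
monic polynomials of degree $n$, and its degree is the number $f^\lambda$ of standard
tableaux of shape $\lambda$. A partition is \emph{symmetric} if it equals its transpose,
and it is a \emph{hook} if it does not contain $(2,2)$.

\begin{theorem}\label{T:cell}
Let $\lambda$ be a partition of $n$ that is not a hook. Put $q=4$ if $\lambda$ is
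symmetric and $\lambda\neq(2,2)$, and $q=2$ otherwise. Fix $0\leq k\leq n/2$, and consider
the real regular values of $\Wr_\lambda$ with $n$ distinct roots, exactly $2k$ of them
nonreal. The numbers of real points in their fibers form an arithmetic progression with
difference $q$ and largest term $f^\lambda$. For $k=\lfloor n/2\rfloor$, the least term is
the number of standard domino tableaux of shape $\lambda$ if $n$ is even, and of shape
$\lambda/(1)$ if $n$ is odd.
\end{theorem}

The least term in the last sentence comes from~\cite{MT,LP}; what is new is that nothing
is missing above it. Hooks must be excluded, as Hein, Hillar, and Sottile~\cite{HHS} proved
that there are larger gaps for them.

We next enlarge the class of problems for which the residue modulo four is known. Let
$\bl=(\lambda^1,\dotsc,\lambda^s)$ be a \emph{symmetric Schubert problem}, that is, a
Schubert problem with $m=p$ whose partitions are all symmetric. Let $d(\bl)$ be its number
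of solutions. Write $\ell(\lambda)$ for the number of diagonal boxes of $\lambda$, and put
$\ell(\bl)=\sum_i\ell(\lambda^i)$. If $d(\bl)\neq0$, then $\ell(\bl)$ is one of
$m,m+2,m+4,\dotsc$. The strongest earlier result is in~\cite{HSZ2}. It gives the congruence
when $\ell(\bl)\geq m+4$, as conjectured in~\cite{HSZ}, and leaves the other two values
open. For osculating flags these are governed by a second statistic. Given a real instance
with osculation points $t_1,\dotsc,t_s$, let $\ell_\R$ be the sum of $\ell(\lambda^i)$ over
those $i$ for which $t_i$ is real. When $\ell(\bl)=m$, the list $\bl$ is also a Schubert
problem on the Lagrangian Grassmannian, and we let $c(\bl)$ be its number of solutions
there. Otherwise put $c(\bl)=0$.

\begin{theorem}\label{T:sym}
Let $r$ be the number of real solutions, counted with multiplicity, to a real osculating
instance of a symmetric Schubert problem $\bl$.
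\begin{enumerate}
\item[(a)] If $\ell_\R\neq m$, then $r\equiv d(\bl)-c(\bl)\pmod 4$.
\item[(b)] If $\ell_\R=m$, $\ell(\bl)\neq m+2$, and no real Lagrangian solution is
multiple, then $r\equiv d(\bl)\pmod4$.
\end{enumerate}
\end{theorem}

Thus when $\ell(\bl)=m$, the congruence $r\equiv d(\bl)\pmod4$ holds for all real
instances if and only if the partitions are distinct or $4$ divides $c(\bl)$. When
$\ell(\bl)=m+2$, it holds for all real instances if no hook is repeated. This proves the
two congruences that were observed but not explained in~\cite[Tables~5 and~6]{HSZ}. The
only arrangement not covered has $\ell(\bl)=m+2$ and a single pair of nonreal points,
carrying a hook. There the residue varies for some problems and is constant for others
(Examples~\ref{E:fails} and~\ref{E:holds}), and we do not classify them.

The congruences in~\cite{HSZ,HSZ2} are stated for all fibers, counted with multiplicity.
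However, the underlying lemma~\cite[Lemma~5]{HSZ} concerns fibers with no Lagrangian point,
and the last hypothesis in (b) cannot be dropped.

\begin{proposition}\label{P:singular}
Let $m=p=3$, so that $N_{3,3}=42$. The number of real points in
$\Wr^{-1}(t^9-60t^5-60t)$, counted with multiplicity, is divisible by four.
\end{proposition}

Section~\ref{S:def} fixes notation, and Section~\ref{S:lemmas} gives two facts about real
fibers of finite maps. Theorems~\ref{T:main} and~\ref{T:cell} are proved in
Section~\ref{S:wronski}, by determining how the Wronski map ramifies. Section~\ref{S:sym},
which does not depend on Section~\ref{S:wronski}, proves Theorem~\ref{T:sym} and
Proposition~\ref{P:singular}.

\section{Definitions}\label{S:def}

We identify a partition with its Young diagram and write $\lambda^\T$ for its transpose. A
\emph{corner} is a box whose removal leaves a partition, and such a partition is a
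\emph{child} of $\lambda$. Standard facts on Schubert and Richardson varieties may be
found in~\cite{Br}.

\subsection{Osculating Schubert calculus}
Let $V=\C_{m+p-1}[t]$, regarded as a space of binary forms. For $u\in\P^1$, the
\emph{osculating flag} at $u$ consists of the subspaces $F_i(u)$ of forms vanishing to
order at least $m+p-i$ at $u$. For a partition $\mu$ in the $m\times p$ rectangle, put
$\hat\mu_i=\mu_i+m-i$. We say that $H\in\Gr(m,V)$ has \emph{type $\mu$ at $u$} if the
orders of vanishing at $u$ of its nonzero elements are $\hat\mu_1,\dotsc,\hat\mu_m$. The
closure of the set of such $H$ is the Schubert variety $X_\mu(u)$, of codimension $|\mu|$.
Since
\begin{equation}\label{Eq:monomial}
 \Wr(t^{d_1},\dotsc,t^{d_m})=\prod_{i<j}(d_j-d_i)\cdot t^{\,d_1+\dotsb+d_m-\binom m2},
\end{equation}
the Wronskian of such an $H$ vanishes to order exactly $|\mu|$ at $u$.

A \emph{Schubert problem} is a list $\bl$ of nonempty partitions with
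$\sum_i|\lambda^i|=mp$. An (osculating) \emph{instance} is a list of distinct points
$t_i\in\P^1$, and its \emph{solutions} are the points of $\bigcap_iX_{\lambda^i}(t_i)$.
The instance is \emph{real} if conjugation permutes the pairs $(\lambda^i,t_i)$. As the
Wronskian has only $mp$ zeros, a solution has type exactly $\lambda^i$ at $t_i$, and empty
type at all other points. Every instance has $d(\bl)$ solutions, counted with
multiplicity~\cite{EH}, and it is \emph{transverse} if they are distinct. If all $t_i$ are
real, then the instance is transverse and all its solutions are real~\cite{MTV}.

\subsection{The Wronski map on a Schubert cell}\label{SS:cell}
Let $|\lambda|=n$. The cell $C_\lambda\simeq\C^n$ consists of the subspaces with a basis
\[
  f_i=t^{\hat\lambda_i}+\sum_j y_{ij}t^j\qquad(i=1,\dotsc,m),
\]
where $j<\hat\lambda_i$ and $j\notin\{\hat\lambda_1,\dotsc,\hat\lambda_m\}$. It is dense in
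$X_{\lambda^c}(\infty)$, where $\lambda^c$ is the complement of $\lambda$ in the rectangle.
We identify a monic polynomial with the list of its other coefficients. The monic
Wronskian is then a finite map $\Wr_\lambda\colon C_\lambda\to\C^n$ of degree $f^\lambda$.
If $\lambda_m=0$, differentiation identifies it with the corresponding map for $m-1$. So
$\Wr_\lambda$ depends only on $\lambda$, and we may enlarge $m$ and $p$ freely.

Give $y_{ij}$ the weight $\hat\lambda_i-j$. These weights are the hook lengths of
$\lambda$, and the coefficient of $t^j$ in $\Wr_\lambda$ is homogeneous of weight $n-j$.
Hence the Jacobian determinant $J_\lambda$ of $\Wr_\lambda$ is homogeneous of weight
\begin{equation}\label{Eq:weight}
  \tbinom{n+1}{2}-(\text{sum of the hook lengths of }\lambda).
\end{equation}
It is a nonzero constant for a row or a column, and a linear form for $\lambda=(2,1)$.

For $\mu\subset\lambda$, let $\Omega_{\lambda/\mu}$ be the set of $H\in C_\lambda$ of type
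$\mu$ at $0$. This open Richardson variety is smooth and irreducible of dimension
$n-|\mu|$. Its closure in $C_\lambda$ is the union of the $\Omega_{\lambda/\nu}$ with
$\mu\subset\nu\subset\lambda$. The map $\Wr_{\lambda/\mu}=t^{-|\mu|}\Wr_\lambda$ on
$\Omega_{\lambda/\mu}$ has finite fibers, so a general point is not critical. We need it
in two cases, both computed from~\eqref{Eq:monomial}.

\emph{A domino.} If $\lambda/\mu$ is a domino, the closure of $\Omega_{\lambda/\mu}$ is a
coordinate plane. The basis consists of monomials, except for
$t^d+y_1t^{d-1}+y_2t^{d-2}$ in the horizontal case, and except for $t^{d+1}+y_2t^{d-1}$ and
$t^d+y_1t^{d-1}$ in the vertical case. After a real rescaling of the coordinates,
\begin{equation}\label{Eq:domino}
  \Wr_{\lambda/\mu}=t^2+y_1t+y_2 .
\end{equation}

\emph{At most three corners.} If $\lambda/\mu$ is a set of corners of $\lambda$, then each
corner replaces one basis monomial $t^{d_i}$ by $t^{d_i}+y_it^{d_i-1}$, and
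$\Omega_{\lambda/\mu}$ is given by $y_i\neq0$. After a real rescaling, $\Wr_{\lambda/\mu}$ is
\begin{equation}\label{Eq:corners}
\begin{gathered}
  t+y_1,\qquad t^2+(y_1+y_2)t+a_{12}y_1y_2,\qquad\text{or}\\
  t^3+(y_1+y_2+y_3)t^2+(a_{12}y_1y_2+a_{13}y_1y_3+a_{23}y_2y_3)t+ay_1y_2y_3 .
\end{gathered}
\end{equation}
Here $a\neq0$ and $a_{ij}=(d_i-d_j)^2/((d_i-d_j)^2-1)>1$.

\subsection{The Lagrangian involution}\label{SS:lag}
Let $m=p$. We recall the setting of~\cite{HSZ}. The space $V$ carries the symplectic form
$\langle f,g\rangle=\sum_j(-1)^jf^{(j)}(0)\,g^{(2m-1-j)}(0)$, which is invariant under
$\mathrm{SL}_2$. Write $H^\angle$ for the annihilator of $H$. Osculating flags are
\emph{isotropic}, meaning that $F_i(u)^\angle=F_{2m-i}(u)$. We have $\Wr(H^\angle)=\Wr(H)$
and $X_\mu(u)^\angle=X_{\mu^\T}(u)$, and the latter holds for Schubert varieties of any
isotropic flag~\cite[Lemmas~8 and~9]{HSZ}. In particular, $\angle$ identifies $\Wr_\lambda$
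with $\Wr_{\lambda^\T}$.

Call $H$ \emph{Lagrangian} if $H^\angle=H$, and \emph{Hermitian} if
$H^\angle=\overline H$. The Lagrangian subspaces form a manifold $\LG(V)$ of dimension
$\frac12(m^2+m)$. For symmetric $\mu$, it meets $X_\mu(u)$ in a Schubert variety of
$\LG(V)$ of codimension $\frac12(|\mu|+\ell(\mu))$.

We will use the following version of the description of $\Wr$ as a pole placement map
(compare~\cite{EG2}). Let $S(t)$ be the symmetric matrix with entries $t^{i+j+1}/(i+j+1)$,
for $0\leq i,j<m$.

\begin{lemma}\label{L:chart}
The subspaces $H$ with $H\cap F_m(\infty)=0$ are parametrized by $m\times m$ matrices $A$,
in such a way that $\overline H$ and $H^\angle$ correspond to $\overline A$ and $A^\T$,
\[
  \Wr(H)=\det(A+S(t)),\qquad\text{and}\qquad H\cap F_m(t)\simeq\ker(A+S(t)).
\]
\end{lemma}

\begin{proof}
For $f\in V$, let $\varphi(f)\in\C^m$ be the vector of coefficients of $f^{(m)}$, and let
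$\xi_t(f)\in\C^m$ have entries
\[
  \xi_t(f)_i=\sum_{k=0}^{m-1}(-1)^kf^{(m-1-k)}(t)\,(t^i)^{(k)}\qquad(0\leq i<m).
\]
This vector is obtained from $(f^{(m-1)}(t),\dotsc,f(t))$ by a triangular matrix with
constant nonzero diagonal. The derivative of $\xi_t(f)_i$ telescopes to $t^if^{(m)}(t)$, so
$\xi_t=\xi_0+S(t)\varphi$. Also
$\xi_0(f)\cdot\varphi(g)-\xi_0(g)\cdot\varphi(f)=(-1)^{m-1}\langle f,g\rangle$. Since
$\ker\varphi=F_m(\infty)$, the subspaces in question are the graphs $\xi_0=A\varphi$, and
the assertions follow.
\end{proof}

\section{Two simple lemmas}\label{S:lemmas}

Let $f\colon X\to Z$ be a finite map of real varieties, where $Z$ is smooth and
irreducible and every component of $X$ has dimension $\dim Z$. The \emph{multiplicity} of
$x\in X$ is the number of points near $x$ in a general nearby fiber. In any nearby fiber,
the multiplicities of the points near $x$ add up to that of $x$. For Wronski maps and
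osculating instances this is the usual algebraic multiplicity. For $z\in Z(\R)$, let $r(z)$
be the number of real points of $f^{-1}(z)$, counted with multiplicity.

The first lemma is a local form of~\cite[Lemma~5]{HSZ}.

\begin{lemma}\label{L:local}
Let $\angle$ be an involution of $X$, defined over $\R$, that preserves the fibers of $f$.
Let $z'\in Z(\R)$ be sufficiently close to $z\in Z(\R)$. Then $r(z)-r(z')$ is congruent
modulo four to the number, with multiplicity, of nonreal points of $f^{-1}(z')$ lying near
real fixed points of $\angle$ in $f^{-1}(z)$. In particular, if none of those fixed points
is multiple, then $r(z')\equiv r(z)\pmod4$.
\end{lemma}

\begin{proof}
The points of $f^{-1}(z')$ near a nonreal point of $f^{-1}(z)$ are nonreal. Hence
$r(z)-r(z')=\sum_x\delta_x$, where $x$ runs over the real points of $f^{-1}(z)$ and
$\delta_x$ counts the nonreal points of $f^{-1}(z')$ near $x$. Each $\delta_x$ is even,
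and $\delta_x=\delta_{x^\angle}$.
\end{proof}

\begin{lemma}\label{L:wall}
Suppose that $X=Z=\C^n$ and that the critical values of $f$ form an irreducible
hypersurface $D$. Suppose that the fiber over a general point of $D$ has $e$ double points
and no other multiple point. Let $U\subset\R^n$ be open and connected. Then consecutive
elements of $\{r(z)\mid z\in U\smallsetminus D\}$ differ by at most $2e$.
\end{lemma}

\begin{proof}
The points of $D$ with any other kind of fiber lie in a subvariety $B\subset\C^n$ of
codimension at least two, so $U\smallsetminus B$ is connected. Join two points of
$U\smallsetminus D$ by a polygonal path in $U\smallsetminus B$ with no vertex on $D$. It
meets $D$ finitely often, and $r$ is constant between these crossings. At a crossing, each
simple point of the fiber stays real or stays nonreal. So $r$ changes by at most $2e$.
\end{proof}

\section{Numbers of real points in fibers of the Wronski map}\label{S:wronski}

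Theorem~\ref{T:cell} rests on the following description of the ramification of
$\Wr_\lambda$.

\begin{proposition}\label{P:key}
If $\lambda$ is not a hook, then the critical values of $\Wr_\lambda$ form an irreducible
hypersurface. The fiber over its general point has $e_\lambda\leq2$ double points and no
other multiple point. Moreover, $e_\lambda=1$ unless $\lambda$ is symmetric and
$\lambda\neq(2,2)$.
\end{proposition}

We also need some special fibers. Write $r_\lambda(\Phi)$ for the number of real points in
$\Wr_\lambda^{-1}(\Phi)$. The second count below is due to Levinson and Purbhoo~\cite{LP}.

\begin{lemma}\label{L:special}
Let $\alpha_1+\dotsb+\alpha_s=n$, where $k$ of the terms are $2$ and the others are $1$.
There are real monic polynomials $\Phi^+$ and $\Phi^-$ of degree $n$, each with distinct
roots of which exactly $2k$ are nonreal, such that for every partition $\lambda$ of $n$:
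\begin{enumerate}
\item both are regular values of $\Wr_\lambda$, and $r_\lambda(\Phi^+)=f^\lambda$;
\item $r_\lambda(\Phi^-)$ is the number of chains of partitions from $\emptyset$ to
$\lambda$ whose $i$th step adds a box if $\alpha_i=1$ and a domino if $\alpha_i=2$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~$\ref{T:cell}$]
The real monic polynomials with $n$ distinct roots, $2k$ of them nonreal, form a connected
open set. By Proposition~\ref{P:key} and Lemma~\ref{L:wall}, consecutive values of
$r_\lambda$ at regular values in this set differ by at most $q$. The largest value is
$f^\lambda$, by Lemma~\ref{L:special}.

All these values are congruent modulo $q$. This is clear when $q=2$. When $q=4$, take
$m=p$. The fibers are then transverse instances of the symmetric problem $\bl$ consisting
of $\lambda^c$ and $n$ single boxes. As $\lambda$ contains $(3,2,1)$, we have
$\ell(\bl)=m-\ell(\lambda)+n\geq m+4$, and Theorem~\ref{T:sym} applies. So the values form
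a progression with difference $q$.

Finally, $r_\lambda\geq|\chi^\lambda(2^k1^{n-2k})|$ on this set, where $\chi^\lambda$ is the
irreducible character of the symmetric group (\cite{MT}, \cite[Corollary~1.4]{LP}). For
$k=\lfloor n/2\rfloor$, the Murnaghan--Nakayama rule expresses this character value as a
sum over domino tableaux, with sign given by the parity of the number of vertical dominoes.
That parity is the parity of the number of boxes in even-numbered rows, so all signs agree.
The bound is attained at the polynomial $\Phi^-$ for $\alpha=(2,\dotsc,2)$ or
$\alpha=(1,2,\dotsc,2)$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{T:main}$]
A real regular value may be perturbed to have $mp$ distinct finite roots without changing
its number of real preimages. So $R_{m,p}$ is the union over $k$ of the progressions of
Theorem~\ref{T:cell} for the $m\times p$ rectangle. These have the same difference and the
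same largest term. If $m$ and $p$ are even, take $\alpha=(1,2,\dotsc,2,1)$. The boxes
$(1,1)$ and $(m,p)$ have the same chessboard color, so the rest of the rectangle has no
tiling by dominoes. Thus $\Phi^-$ has no real preimage, which recovers the result
of~\cite{EG2}.
\end{proof}

\subsection{Rescaling near a Richardson variety}
We let some roots of the Wronskian tend to zero, a method used for example
in~\cite{EG1,Pu,LP}. Fix $\mu\subset\lambda$, and put $h=|\mu|$ and $n=|\lambda|$. Let
$U\subset\Gr(m,V)$ be the affine chart of subspaces with a basis
\[
  f_i=t^{\hat\mu_i}+\sum_{j<\hat\mu_i}y_{ij}t^j+\sum_{j>\hat\mu_i}x_{ij}t^j,
  \qquad j\notin\{\hat\mu_1,\dotsc,\hat\mu_m\}.
\]
The locus $x=0$ is $C_\mu$, and the locus $y=0$ consists of the subspaces of type $\mu$ at
$0$. Consider the linear map that sends each $t^{\hat\mu_i}$ to
$t^{\hat\mu_i}+\sum_jy_{ij}t^j$ and fixes the other monomials. It preserves degrees and
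carries the point $(0,x)$ to $(y,x)$. This gives the standard decomposition
\begin{equation}\label{Eq:product}
  C_\lambda\cap U=C_\mu\times\Omega_{\lambda/\mu}.
\end{equation}

Give both $y_{ij}$ and $x_{ij}$ the weight $\hat\mu_i-j$, so that the $x_{ij}$ have negative
weight. Let $\epsilon\cdot y$ be the point with coordinates
$\epsilon^{\hat\mu_i-j}y_{ij}$. Write the Wronskian of $f_1,\dotsc,f_m$ as a constant times
$\sum_ja_j(y,x)t^j$, where $a_h(0,0)=1$. By~\eqref{Eq:monomial}, $a_j$ is homogeneous of
weight $h-j$. Hence $a_h(y,0)=a_h(0,x)=1$. For $j<h$, it also follows that
$\epsilon^{j-h}a_j(\epsilon\cdot y,x)$ is a polynomial whose value at $\epsilon=0$ is
$a_j(y,0)$, the coefficient of $t^j$ in $\Wr_\mu(y)$.

On~\eqref{Eq:product}, the coefficients of $\Wr_\lambda$ are $w_j=a_j/a_n$. Therefore the
family of maps
\[
 \Psi_\epsilon(y,x)=
 (\epsilon^{-h}w_0,\dotsc,\epsilon^{-1}w_{h-1},w_h,\dotsc,w_{n-1})(\epsilon\cdot y,x)
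\]
extends regularly to $\epsilon=0$, with
\begin{equation}\label{Eq:limit}
 \Psi_0(y,x)=\bigl(\gamma(x)\Wr_\mu(y),\ \Wr_{\lambda/\mu}(x)\bigr).
\end{equation}
Here $\gamma(x)=1/a_n(0,x)$ is the constant term of $\Wr_{\lambda/\mu}(x)$.

\begin{lemma}\label{L:initial}
If $x\in\Omega_{\lambda/\mu}$ is not a critical point of $\Wr_{\lambda/\mu}$, then the part
of lowest weight of the polynomial $y\mapsto J_\lambda(y,x)$ is a nonzero scalar multiple
of $J_\mu(y)$.
\end{lemma}

\begin{proof}
Use $y$ together with local coordinates at $x$. The Jacobian of $\Psi_\epsilon$ is a power
of $\epsilon$ times $(uJ_\lambda)(\epsilon\cdot y,x)$, where $u$ is the nowhere vanishing
Jacobian of the change of coordinates. By~\eqref{Eq:limit}, it tends to a nonzero scalar
multiple of $J_\mu(y)$ as $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Lemma~$\ref{L:special}$]
We use induction on $s$, the case $s=0$ being trivial. Let $\Phi_1^\pm$ be the polynomials
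for $(\alpha_1,\dotsc,\alpha_{s-1})$, of degree $h=n-\alpha_s$. If $\alpha_s=1$, put
$\Phi_2^\pm=t-1$. If $\alpha_s=2$, put $\Phi_2^-=t^2+1$ and $\Phi_2^+=(t-1)^2+\eta$, with
$\eta>0$ small.

Let $\mu\subset\lambda$ have size $h$. By~\eqref{Eq:domino} and~\eqref{Eq:corners},
$\Phi_2^\pm$ is a regular value of $\Wr_{\lambda/\mu}$. If $\lambda/\mu$ is a box or a
domino, the fiber is one real point. If $\lambda/\mu$ is two corners, the fiber is two
points. These are nonreal for $\Phi_2^-$, and they are real for $\Phi_2^+$ because
$a_{12}>1$. In each case the size of the fiber is the number $f^{\lambda/\mu}$ of standard
fillings of $\lambda/\mu$.

Put $\Phi^\pm=\epsilon^h\Phi^\pm_1(t/\epsilon)\,\Phi^\pm_2(t)$, with $\epsilon>0$ small.
Rescale the equation $\Wr_\lambda(\epsilon\cdot y,x)=\Phi^\pm$ as in the definition of
$\Psi_\epsilon$. At $\epsilon=0$ it becomes
$\Psi_0(y,x)=(\Phi_2^\pm(0)\Phi_1^\pm,\Phi_2^\pm)$, that is,
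$\Wr_\mu(y)=\Phi_1^\pm$ and $\Wr_{\lambda/\mu}(x)=\Phi_2^\pm$. By the implicit function
theorem, each solution of this system deforms to a point of $\Wr_\lambda^{-1}(\Phi^\pm)$,
which is real exactly when $x$ and $y$ are real. Different triples $(\mu,x,y)$ give
different points, since the limit in $C_\lambda$ determines $\mu$ and $x$, and the rescaled
limit determines $y$. We obtain $\sum_\mu f^\mu f^{\lambda/\mu}=f^\lambda$ distinct points.
These make up the whole fiber, and both counts follow.
\end{proof}

\subsection{Irreducibility of the Jacobian}

\begin{lemma}\label{L:irreducible}
If $\lambda$ contains $(2,1)$, then $J_\lambda$ is irreducible.
\end{lemma}

\begin{proof}
We use induction on $|\lambda|$. As $J_{(2,1)}$ is linear, assume that $|\lambda|\geq4$. By
Lemma~\ref{L:initial}, $J_\lambda$ vanishes on the irreducible variety
$\Omega_{\lambda/(2,1)}$. Write $J_\lambda=FG$, where $F$ is irreducible and vanishes
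there. We claim:
\begin{equation}\label{Eq:claim}
 \text{for $\mu\subsetneq\lambda$, every zero of $G$ on $\Omega_{\lambda/\mu}$ is a
 critical point of $\Wr_{\lambda/\mu}$.}
\end{equation}
Indeed, let $x$ be noncritical. The parts of lowest weight of $F(y,x)$ and $G(y,x)$
multiply to a nonzero scalar multiple of $J_\mu(y)$. If $\mu$ does not contain $(2,1)$,
both parts are constant. If it does, then $x$ lies in the closure of
$\Omega_{\lambda/(2,1)}$, so $F(0,x)=0$ and the first part is not constant. Since $J_\mu$
is irreducible, the second part is then constant. In both cases $G(0,x)\neq0$.

Suppose that $G$ is not constant. As a factor of $J_\lambda$ it is weighted homogeneous, so
it vanishes at the origin. By~\eqref{Eq:claim} and~\eqref{Eq:corners}, it has no zero on
$\Omega_{\lambda/\mu}$ when $\mu$ is a child of $\lambda$. If some $\lambda/\mu$ is a
domino, then by~\eqref{Eq:claim} and~\eqref{Eq:domino} the origin is the only zero of $G$
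on the corresponding plane. This is impossible.

So no domino can be removed from $\lambda$, which means that $\lambda$ is a staircase. It
has at least three corners. Choose three, and restrict $G$ to the space with coordinates
$y_1,y_2,y_3$ of~\eqref{Eq:corners}. These have weight one, so $G$ defines a nonempty curve
$\Gamma\subset\P^2$, which avoids the three coordinate points. Computing the Jacobian
of~\eqref{Eq:corners} shows that the critical points are given by
\[
  a_{12}y_1y_2(y_1-y_2)+a_{23}y_2y_3(y_2-y_3)+a_{13}y_3y_1(y_3-y_1)=0 .
\]
No component of $\Gamma$ is a coordinate line, so $\Gamma$ lies in this cubic,
by~\eqref{Eq:claim}. The cubic contains the three coordinate points, and its components
through them have total degree at least two. Hence $\Gamma$ is a line. It must meet the
coordinate lines in the remaining points of the cubic on those lines, which are
$(1:1:0)$, $(0:1:1)$, and $(1:0:1)$. These are not collinear, a contradiction.
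\end{proof}

\subsection{The number of double points}
In this subsection, polynomials are considered up to nonzero scalars. Let $\Delta_\lambda$
be the norm of $J_\lambda$ along $\Wr_\lambda$. Its value at $\Phi$ is the product of the
values of $J_\lambda$ on the fiber over $\Phi$, so its weight is $f^\lambda$
times~\eqref{Eq:weight}. For a row or a column it is constant.

Suppose that $\lambda$ contains $(2,1)$. By Lemma~\ref{L:irreducible},
$\Delta_\lambda=D_\lambda^{e_\lambda}$, where $D_\lambda$ is irreducible and $e_\lambda$ is
the degree of the map $\{J_\lambda=0\}\to\{D_\lambda=0\}$. As $J_\lambda$ has no repeated
factor, the ramification index along $\{J_\lambda=0\}$ is two. So the fiber over a general
critical value has $e_\lambda$ double points and no other multiple point. By
Subsection~\ref{SS:lag}, transposing $\lambda$ changes neither $D_\lambda$ nor $e_\lambda$.
We bound $e_\lambda$ by sending one root to infinity.

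\begin{lemma}\label{L:infinity}
There is a polynomial $D_\lambda^\infty$, depending only on $n=|\lambda|$ and $D_\lambda$,
such that $(D_\lambda^\infty)^{e_\lambda}=\prod_\mu\Delta_\mu$, where $\mu$ runs over the
children of $\lambda$.
\end{lemma}

\begin{proof}
Let $P\subset\P(\C_n[t])$ be the open set of polynomials of degree $n$ or $n-1$, and let
$E\simeq\C^{n-1}$ be the divisor in $P$ of those of degree $n-1$. The preimage $Y$ of $P$
in the closure of $C_\lambda$ is the union of $C_\lambda$ and the cells $C_\mu$ of the
children. By~\eqref{Eq:product}, near $C_\mu$ the variety $Y$ is the product of $C_\mu$ and
a line, with a coordinate $x$ of weight $-1$. On this product $a_n$ has weight $-1$ and
vanishes only where $x=0$, so it is a scalar multiple of $x$. Also $a_{n-1}=1$ on $C_\mu$.

Thus $Y$ is smooth, the finite map $Y\to P$ is flat, and $E$ pulls back to the reduced
union of the $C_\mu$. In the coordinates $a_j/a_{n-1}$, the Jacobian of $Y\to P$ restricts
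to $J_\mu$ on $C_\mu$. Norms commute with base change, so the norm of the ramification
divisor restricts on $E$ to the divisor of $\prod_\mu\Delta_\mu$. In particular, this norm
does not contain $E$, and so it is $e_\lambda$ times the closure of $\{D_\lambda=0\}$. Let
$D_\lambda^\infty$ define the restriction of that closure to $E$.
\end{proof}

To use this we must know that different children give different factors, apart from
transposition. That will follow from a reconstruction lemma.

\begin{lemma}\label{L:reconstruct}
Let $\lambda$ and $\nu$ be partitions of $n\geq7$ that are not hooks. Suppose that they
have the same non-hook children up to transposition, and that both or neither have a child
that is a hook. Then $\nu\in\{\lambda,\lambda^\T\}$.
\end{lemma}

\begin{proof}
Suppose that both have a hook child. Then each is a hook with the box $(2,2)$ added. Up to
transposition, such a partition of $n$ is determined by the smaller $b$ of the lengths of
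its first row and first column, and $2\leq b\leq n/2$. Its non-hook children have the same
form. Their values of $b$ make up the set $\{2\}$ if $b=2$, the set $\{b-1,b\}$ if
$2<b<n/2$, and the set $\{b-1\}$ if $b=n/2\geq4$. This set determines $b$.

Now suppose that neither has a hook child, and that $\nu\notin\{\lambda,\lambda^\T\}$. Two
different partitions share at most one child. Every child of $\nu$ is a child of $\lambda$
or of $\lambda^\T$, so $\nu$ has at most two corners. The same holds for $\lambda$.

Suppose that one of them, say $\lambda$, is a rectangle, with sides $a\geq b\geq2$ and
child $\mu$. After transposing $\nu$, we may assume that $\mu\subset\nu$. Every rectangle
containing $\mu$ contains $\lambda$, so $\nu$ is not a rectangle. It therefore has a second
child, which must be $\mu^\T\neq\mu$. Then $a>b$ and
$1=|\mu\smallsetminus\mu^\T|=b(a-b)-1$. This gives $(a,b)=(3,2)$, contrary to $n\geq7$.

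So $\lambda$ has two corners $x,y$ and $\nu$ has two corners $u,v$, which we may label so
that $\lambda-x=\nu-u$ and $(\lambda-y)^\T=\nu-v$. We have $u\neq x$ and $v\neq y^\T$, since
$\nu\notin\{\lambda,\lambda^\T\}$. We also have $y\neq x^\T$, since otherwise $\lambda$
would be symmetric and would share two children with $\nu$. Write $[x]$ for the class of a
box up to transposition. Comparing the multisets of classes of boxes in $\lambda$ and
$\nu$ gives $[x]-[u]=[y]-[v]$. As $[x]\neq[y]$, it follows that $u=x^\T$ and $v=y$.

Exchanging $\lambda$ and $\nu$ if necessary, write $x=(i,j)$ with $i<j$. A partition is the
union of the rectangles spanned by its corners. Suppose that $i\geq2$. The box $(i-1,j)$ of
$\nu$ is not in the rectangle of $x^\T$, and the box $(j,i-1)$ of $\lambda$ is not in the
rectangle of $x$. So both lie in the rectangle of $y$. That rectangle then contains $x$,
which is impossible. Hence $i=1$. Since $\lambda$ is not a hook and $x,x^\T$ are corners,
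both coordinates of $y$ lie between $2$ and $j-1$. The boxes $(1,j-1)$ of $\nu$ and
$(j-1,1)$ of $\lambda$ must then lie in the rectangle of $y$, so $y=(j-1,j-1)$. This gives
$\nu=\lambda^\T$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~$\ref{P:key}$]
We prove two statements about non-hooks $\lambda$ together, by induction on $n=|\lambda|$.
\begin{enumerate}
\item[(i)] $e_\lambda\leq2$, and $e_\lambda=1$ unless $\lambda$ is symmetric and
$\lambda\neq(2,2)$.
\item[(ii)] If $\nu$ is a partition of $n$ containing $(2,1)$ and $D_\nu=D_\lambda$, then
$\nu\in\{\lambda,\lambda^\T\}$.
\end{enumerate}
For $n=4$ we have $\lambda=(2,2)$ and $f^\lambda=2$, so $e_\lambda=1$. The weight of
$D_\lambda$ is $4$, which does not divide the weight $6$ of
$\Delta_{(3,1)}=\Delta_{(2,1,1)}$. This gives (ii).

Let $n\geq5$. Then $\lambda$ has a non-hook child. For any such child $\mu$, the inductive
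hypothesis shows that the exponent of $D_\mu$ in the product of Lemma~\ref{L:infinity} is
$e_\mu$ times the number of children of $\lambda$ in the set $\{\mu,\mu^\T\}$. This
exponent is at most two, and $e_\lambda$ divides it. So $e_\lambda\leq2$.

Suppose that $e_\lambda=2$. Then for each non-hook child $\mu$, either $\mu^\T$ is another
child, or $\mu$ is symmetric and different from $(2,2)$. If there are at least two non-hook
children, then $\lambda$ is their union and so is symmetric. If there is only one, it is
symmetric and contains $(3,2,1)$. Then $\lambda$ has no hook child, because a partition
that strictly contains $(3,2,1)$ and has a hook child has two non-hook children. So
$\lambda$ is a rectangle with a symmetric child, and is therefore a square. This proves (i).

If $D_\nu=D_\lambda$, then $D_\nu^\infty=D_\lambda^\infty$. Compare irreducible factors,
using Lemma~\ref{L:infinity} and the inductive hypothesis. We find that $\lambda$ and $\nu$
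have the same non-hook children up to transposition, so $\nu$ is not a hook. All their
children then contain $(2,1)$, and the remaining factors show that both or neither have a
hook child. For $n\geq7$, Lemma~\ref{L:reconstruct} gives (ii). For $n=5$ there is only one
non-hook up to transposition. For $n=6$ there are three, namely $(4,2)$, $(3,3)$, and
$(3,2,1)$, and the weights of their polynomials $\Delta$ are $9\cdot6$, $5\cdot6$, and
$16\cdot7$. By (i), the weights of their polynomials $D$ are $54$, $30$, and either $56$ or
$112$. These are distinct.
\end{proof}

\section{Residues modulo four in the symmetric Schubert calculus}\label{S:sym}

Let $m=p$. Conjugation and $\angle$ generate a group of order four, which acts on the
solutions to a real instance of a symmetric problem. A solution has trivial stabilizer
unless it is real, Lagrangian, or Hermitian. The next lemma shows that Hermitian solutions
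can exist only for certain arrangements of the osculation points. Its proof is the usual
oscillation argument for a monotone path of Lagrangian subspaces (see~\cite{Ar}).

\begin{lemma}\label{L:hermitian}
If $H$ is Hermitian, then $\sum_{u\in\R\P^1}\dim(H\cap F_m(u))=m$. Consequently, a real
instance with a Hermitian solution has $\ell_\R=m$.
\end{lemma}

\begin{proof}
Applying an element of $\mathrm{SL}_2(\R)$, we may assume that $H\cap F_m(\infty)=0$. The
matrix $A$ of Lemma~\ref{L:chart} is then Hermitian. For real $u<u'$, the matrix
$S(u')-S(u)$ is the Gram matrix of $1,t,\dotsc,t^{m-1}$ in $L^2[u,u']$, so it is positive
definite. Hence each of the $m$ ordered eigenvalues of $A+S(u)$ is a strictly increasing
continuous function of $u$. We have $S(u)=u\,D\,S(1)D$ with
$D=\mathrm{diag}(1,u,\dotsc,u^{m-1})$. So all eigenvalues are negative for $u\ll0$ and
positive for $u\gg0$, and each vanishes exactly once. This proves the formula. The second
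assertion follows because $\dim(H\cap F_m(u))=\ell(\mu)$ when $H$ has type $\mu$ at $u$.
\end{proof}

\begin{lemma}\label{L:lagrangian}
A transverse instance of a symmetric problem $\bl$ has exactly $c(\bl)$ Lagrangian
solutions.
\end{lemma}

\begin{proof}
The transverse instances form a Zariski open, hence connected, subset of $(\P^1)^s$. Over
it the solutions form a covering space on which $\angle$ acts, so the number of fixed
points is constant. Take all $t_i$ real. Every solution is then real, so a Lagrangian
solution is Hermitian. By Lemma~\ref{L:hermitian} there is none unless $\ell(\bl)=m$. If
$\ell(\bl)=m$, the Lagrangian solutions form an intersection of Schubert varieties of
$\LG(V)$ whose codimensions add up to $\dim\LG(V)$. It is a subscheme of a reduced finite
scheme, so it consists of $c(\bl)$ points.
\end{proof}

In particular, there is no Lagrangian solution when all $t_i$ are real and $\ell(\bl)>m$.
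This was expected, but left open, in the proof of the main theorem of~\cite{HSZ2}.

\begin{proof}[Proof of Theorem~$\ref{T:sym}$]
Let $\sigma$ be the involution of the indices with $\overline{t_i}=t_{\sigma(i)}$. The
instances with this $\sigma$ are the real points of a real structure on the variety of all
instances. So the transverse ones are dense among them. In case (a) there is no real
Lagrangian solution, by Lemma~\ref{L:hermitian}, and in case (b) none is multiple. By
Lemma~\ref{L:local}, we may therefore assume that our instance is transverse.

If a transverse real instance has no Hermitian solution, then its $r$ real solutions and
$c(\bl)$ Lagrangian solutions are distinct, and all others lie in orbits of size four. Thus
\begin{equation}\label{Eq:orbits}
  r\equiv d(\bl)-c(\bl)\pmod4 .
\end{equation}
With Lemma~\ref{L:hermitian}, this proves (a).

In case (b), if $\ell(\bl)=m$, then all $t_i$ are real and $r=d(\bl)$. Otherwise
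$\ell(\bl)\geq m+4$, and so $c(\bl)=0$. We first show that $r$ modulo four is the same for
all transverse instances with the given $\sigma$. For this we pass to isotropic flags and
use the dimension count of~\cite{HSZ2}.

Let $Z$ be the manifold of $s$-tuples of isotropic flags, with the real structure that
conjugates the flags and permutes them by $\sigma$. Then $Z(\R)$ is a product of real and
complex symplectic flag manifolds, so it is connected. Consider the variety of pairs
consisting of a point of $Z$ and a solution of $\bl$ for those flags. Let $X$ be the union
of its components that dominate $Z$. Some fiber is finite, so these components have
dimension $\dim Z$. Hence the points over which $X$ has an infinite fiber form a closed
set of codimension at least two. The pairs whose solution is Lagrangian form a bundle over
$\LG(V)$, of dimension
\[
  \dim Z+\tfrac12(m^2+m)-\tfrac12\sum_i\bigl(|\lambda^i|+\ell(\lambda^i)\bigr)
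  =\dim Z-\tfrac12(\ell(\bl)-m)\leq\dim Z-2 .
\]
Remove from $Z$ that closed set and the image of this bundle, and call the result
$Z^\circ$. Then $Z^\circ(\R)$ is connected, and $r$ is constant modulo four on it by
Lemma~\ref{L:local}. A transverse osculating instance lies in $Z^\circ$ by
Lemma~\ref{L:lagrangian}, and its solutions are simple points of $X$. This proves that the
residue is the same for all of them.

By~\eqref{Eq:orbits}, it remains to find one transverse instance with this $\sigma$ and no
Hermitian solution. Choose a real point $u$ different from the real $t_i$. Take a sequence
of transverse instances in which the real points tend to the given real $t_i$ and the
nonreal points tend to $u$. If each had a Hermitian solution, a subsequence of these would
converge to a Hermitian subspace $H$. It would satisfy
$\dim(H\cap F_m(t_i))\geq\ell(\lambda^i)$ for each real $t_i$, and also
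$H\cap F_m(u)\neq0$. As $\ell_\R=m$, this contradicts Lemma~\ref{L:hermitian}.
\end{proof}

\subsection{The remaining arrangement}
Two examples show what can happen when $\ell(\bl)=m+2$ and $\ell_\R=m$.

\begin{example}\label{E:fails}
For any $m\geq2$, place $(2,1)^c$ at $\infty$, and place a single box at $0$ and at each of
the two nonreal roots of a real quadratic. The solutions form a fiber of $\Wr_{(2,1)/(1)}$.
By~\eqref{Eq:corners}, neither solution is real for $t^2+1$, and both are real for
$(t-1)^2+\eta$ with $\eta>0$ small. So the residue modulo four is not constant, and this
arrangement cannot be included in Theorem~\ref{T:sym}.
\end{example}

\begin{example}\label{E:holds}
Let $m=5$. Place $\kappa=(4,1,1,1)$ at three real points $t_1,t_2,t_3$, and a single box at
each root of a real quartic $\Phi$. Then $\ell(\bl)=7$, and $\ell_\R=5$ when $\Phi$ has
exactly two real roots. We show that $d(\bl)=4$ and that $r\in\{0,4\}$ for every such
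transverse instance.

The condition $H\in X_\kappa(t_i)$ says that there are nonzero $v_i,w_i\in F_2(t_i)$ with
$v_i\in H$ and $w_i\in H^\angle$. The three planes $F_2(t_i)$ are independent, and the
symplectic form pairs any two of them perfectly. So the equations
$\langle v_i,w_j\rangle=0$ determine $w_2,v_3,w_1,v_2,w_3$ in turn from $v_1$, up to scalars.
They also require $v_1$ to be a fixed point of a projective transformation of
$\P(F_2(t_1))$. Each fixed point contributes a copy of the quadric $\Gr(2,4)$ to
$\bigcap_iX_\kappa(t_i)$. For general flags the analogous transformation has two fixed
points, so $d(\bl)=4$. By~\cite{MTV}, there are then two quadrics for our flags as well,
and both are real.

The map $H\mapsto\Wr(H)/\prod_i(t-t_i)^7$ is a linear projection on each quadric. It is a
double cover of $\P(\C_4[t])$, branched along a quadric hypersurface. On $\Gr(2,4)$, the
classes $(3)$ and $(1,1,1)$ vanish, and $(2,1)\cdot(1)$ is the class of a point. So a
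general quartic with a triple root has just one preimage in each cover. The quartics with
a triple root form an irreducible surface of degree six that spans $\P^4$, and such a
surface lies on at most one quadric. Thus the two covers have the form $z^2=\pm I(\Phi)$
for the same real quadratic form $I$. The signs agree, as all four solutions are real when
$\Phi$ has four real roots. Hence $r\in\{0,4\}$.
\end{example}

\subsection{A singular fiber}

\begin{proof}[Proof of Proposition~$\ref{P:singular}$]
We use Lemma~\ref{L:chart}, with rows and columns indexed by $0,1,2$. Let $L$ be the real
Lagrangian subspace whose matrix has $A_{12}=A_{21}=\frac16$ and all other entries zero.
Put $M=A+S(t)$ and $\Phi=t^9-60t^5-60t$. Then $\det M=\Phi/2160$.

No other point of this fiber is Lagrangian. To see this, let $A$ be any symmetric matrix
with $\det(A+S(t))=\Phi/2160$. The coefficients of $t^8$ and $t^7$ give $A_{00}=A_{01}=0$.
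The coefficients of $t^6$ and $1$ are then $\frac4{45}A_{11}+\frac1{36}A_{02}$ and
$-A_{11}A_{02}^2$, so $A_{11}=A_{02}=0$. Finally, the coefficients of $t^5$ and $t^4$ give
$A_{12}=\frac16$ and $A_{22}=0$.

Perturb the matrix of $L$ by a symmetric matrix $B$ and by the skew-symmetric matrix $K$ of
the cross product with $a=(a_0,a_1,a_2)$. We have
\[
  \det(M+B+K)=\det(M+B)+a^\T(M+B)a .
\]
The derivative in $B$ at the origin has as its image the span $T$ of the $2\times2$ minors
of $M$. This span has the basis
\[
  t^2,\quad t^4,\quad t^6,\quad t^5+2t,\quad 3t^7-10t^3,\quad 3t^8-20 .
\]
So that derivative is injective, and $T'=\mathrm{span}\{1,t,t^3\}$ is a complement to $T$
in $\C_8[t]$. Modulo $T$, the polynomial $a^\T Ma$ equals
\[
  Q(a)=\tfrac13a_1a_2+\bigl(a_0^2-\tfrac25a_2^2\bigr)t+\tfrac13(a_1^2+2a_0a_2)t^3 .
\]
By the implicit function theorem, the points near $L$ whose Wronskian lies in $\det M+T'$
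are parametrized over $\R$ by $a$, with $B=O(|a|^2)$. Their Wronskians are
$\det M+Q(a)+O(|a|^3)$.

The three coefficients of $Q$ vanish together only at $a=0$, so $L$ has multiplicity
eight. The equation $Q(a)=-t^3$ has exactly two real solutions. They have $a_1=0$ and
$a_0=-\sqrt{2/5}\,a_2$, and they are simple. Rescaling $a$ by a small $\epsilon>0$, we see
that exactly six of the eight points near $L$ over $\det M-\epsilon^2t^3$ are nonreal. The
same holds over a nearby real regular value $\Phi'$. By Lemma~\ref{L:local} and
Theorem~\ref{T:sym},
\[
  r(\Phi)\equiv r(\Phi')+6\equiv42+6\equiv0\pmod4 .\qedhere
\]
\end{proof}

\end{document}
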